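\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HS}{\mathrm{HS}}

\title{Amplitude equations for SPDEs with multiplicative noise\\
via one comparison lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu and Bl\"omker showed that an SPDE with a cubic nonlinearity and general
multiplicative noise is approximated, near a change of stability, by a
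finite-dimensional amplitude equation. We give a short proof of their theorem.
All stochastic estimates come from one elementary lemma, which compares the
squared norm of an It\^o process with the solution of a scalar linear ODE. The
argument needs fewer hypotheses and improves the error bound from
$\eps^{2-19\kappa}$ to $\eps^{2-5\kappa}$.
\end{abstract}

\section{Introduction}

The subject of this note is the stochastic partial differential equation (SPDE)
\begin{equation}\label{spde}
du=[\cA u+\eps^2\cL u+\cF(u)]\,dt+\eps G(u)\,dW .
\end{equation}
The operator $\cA$ is non-positive and has a finite-dimensional kernel, $\cL$ is
linear, $\cF$ is cubic, and the noise coefficient $G$ vanishes at $0$. For small
$\eps>0$, solutions of size $\eps$ are governed on time intervals of length
$\eps^{-2}$ by a stochastic differential equation on the kernel of $\cA$, the
amplitude equation.

Rigorous results of this kind began with additive noise
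\cite{BMS,BH,BM}; see \cite{BB} for recent work in that setting. Linear
multiplicative noise driven by one Brownian motion is treated in \cite{Bbook}.
The theorem for general $G$ is due to Fu and Bl\"omker \cite{FB}. It was
followed by results on L\'evy noise \cite{YB}, quadratic nonlinearities
\cite{QLS} and higher-order approximations \cite{QG}.

The proof in \cite{FB} consists of fourteen lemmas. It expands a residual term
by term, bounds the moments of each term, and subtracts the residual from the
slow variable before estimating the error. Its tools are the
Burkholder--Davis--Gundy inequality, a maximal inequality for stochastic
convolutions and the factorization method. Qu and Gao \cite{QG} shorten the
treatment of the fast modes, but still use factorization, the
Burkholder--Davis--Gundy inequality and termwise moment bounds.

We use none of these tools and estimate no moments. The idea is that the
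martingale term in an energy inequality may be discarded at the price of a
factor $\eps^{-\kappa}$, even when the inequality has a damping rate of order
$\eps^{-2}$ (Lemma~\ref{lem:comparison}). This follows from It\^o's formula in
finite dimensions and the maximal inequality for non-negative supermartingales.
The fast modes, the amplitude and the error in the slow modes are then bounded
as they would be for a deterministic equation.

The splitting into slow and fast modes, the stopping at size $\eps^{-\kappa}$
and the bound on the drift of the fast modes are taken from \cite{FB}.
Lemma~\ref{lem:comparison} is an instance of the stochastic Lyapunov method of
Kushner \cite{Ku}. Its closest relatives are the stochastic Gronwall
inequalities of Scheutzow \cite{Sch} and of Hudde, Hutzenthaler and Mazzonetto
\cite{HHM}, whose one-sided growth condition we use, here with a rate of either
sign. See also the tail bound in \cite[Lemma~B.1]{KS}. Measuring fluctuations
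against the solution of an ODE is familiar from Berglund and Gentz \cite{BG},
and bounding stochastic convolutions by It\^o's formula goes back to Tubaro
\cite{Tu} and Ichikawa \cite{Ich}. Our contribution is to reduce the whole
approximation theorem to one such lemma.

Section~\ref{sec:setting} lists the hypotheses. Section~\ref{sec:main} derives
the amplitude equation and states the theorem, which is proved in
Section~\ref{sec:proof}. Section~\ref{sec:example} gives an example. Numbered
references to \cite{FB} are to its arXiv version. Two points in its statement
need correction, as explained in Remarks~\ref{rem:hyp} and~\ref{rem:initial}.

\section{Setting and assumptions}\label{sec:setting}

Let $\cH$ be a separable real Hilbert space with scalar product
$\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$.

\begin{assumption}[Operator $\cA$]\label{A1}
The operator $\cA$ is self-adjoint, and $\cA e_k=-\lambda_ke_k$ for an
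orthonormal basis $(e_k)$ of $\cH$, where
$0=\lambda_1=\dots=\lambda_n<\lambda_{n+1}\le\lambda_{n+2}\le\cdots$.
\end{assumption}

Put $\rho=\lambda_{n+1}$ and $\cN=\ker\cA$. Let $P_c$ be the orthogonal
projection onto $\cN$, and let $P_s=I-P_c$. Given weights $w_k\ge1$, we let
$\cH^\sigma$, $\sigma\in\mathbb R$, be the Hilbert space with norm
\[
\Big\|\sum_kx_ke_k\Big\|_\sigma^2=\sum_kw_k^{2\sigma}x_k^2 .
\]
The usual choices are $w_k=(1+\lambda_k)^{1/2}$ and $w_k=k$. The projections
$P_c$ and $P_s$ are orthogonal in every $\cH^\sigma$, and all these norms are
equivalent on $\cN$. We use both facts without further mention.

\begin{assumption}[Operator $\cL$]\label{A2}
For some $\alpha\in\mathbb R$ and $\beta\ge0$, the map
$\cL:\cH^\alpha\to\cH^{\alpha-\beta}$ is linear and bounded. The loss $\beta$
is of lower order than $\cA$, that is, for some $\theta\in[0,1)$ and $C>0$,
\begin{equation}\label{order}
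w_k^\beta\le C\lambda_k^\theta\qquad\text{for all }k>n .
\end{equation}
\end{assumption}

\begin{assumption}[Nonlinearity $\cF$]\label{A3}
We have $\cF(x)=\cF(x,x,x)$ for a bounded symmetric trilinear map
$\cF:(\cH^\alpha)^3\to\cH^{\alpha-\beta}$, and
\begin{equation}\label{sign}
\langle P_c\cF(x,x,z),z\rangle\le0\qquad\text{for all }x,z\in\cN .
\end{equation}
\end{assumption}

\begin{assumption}[Noise]\label{A4}
$W$ is a cylindrical Wiener process on a separable Hilbert space $U$, defined on
a stochastic basis $(\Omega,\mathscr F,(\mathscr F_t),\mathbb P)$.
\end{assumption}

We write $\|\cdot\|_\HS$ for the norm in the space $\mathscr L_2(U,\cH^\alpha)$
of Hilbert--Schmidt operators.

\begin{assumption}[Operator $G$]\label{A5}
The map $G:\cH^\alpha\to\mathscr L_2(U,\cH^\alpha)$ is twice Fr\'echet
differentiable and $G(0)=0$. There are $r,l>0$ such that $G'(x)$ and $G''(x)$
have norm at most $l$ whenever $\|x\|_\alpha\le r$.
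\end{assumption}

We abbreviate
\[
\Phi(x)=\cL x+\cF(x),\qquad B=G'(0),\qquad G_\eps(x)=\eps^{-1}G(\eps x).
\]
The assumptions enter the proof through the following bounds.

\begin{lemma}
There is a constant $C$ such that for all $t>0$, $R\ge1$ and $0<\eps\le r/R$,
\begin{align}
\|e^{t\cA}P_sx\|_\alpha&\le Ct^{-\theta}e^{-\rho t/2}\|x\|_{\alpha-\beta}
 &&\text{for }x\in\cH^{\alpha-\beta},\label{smooth}\\
\|\Phi(x)-\Phi(z)\|_{\alpha-\beta}&\le CR^2\|x-z\|_\alpha
 &&\text{for }\|x\|_\alpha,\|z\|_\alpha\le R,\label{lip}\\
\langle x-z,P_c\Phi(x)-P_c\Phi(z)\rangle&\le C\|x-z\|^2
 &&\text{for }x,z\in\cN,\label{mono}\\
\|G_\eps(x)\|_\HS\le lR,\quad\|G_\eps(x)-Bx\|_\HS&\le l\eps R^2
 &&\text{for }\|x\|_\alpha\le R.\label{taylor}
\end{align}
\end{lemma}

\begin{proof}
The operator norm in \eqref{smooth} is $\sup_{k>n}w_k^\beta e^{-\lambda_kt}$.
Use \eqref{order} and $\lambda^\theta e^{-\lambda t/2}\le Ct^{-\theta}$. Next,
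with $d=x-z$,
\[
\cF(x)-\cF(z)=3\int_0^1\cF(z+\xi d,z+\xi d,d)\,d\xi .
\]
This gives \eqref{lip} and, by \eqref{sign}, also \eqref{mono}. The bounds
\eqref{taylor} follow from Taylor's inequality.
\end{proof}

\begin{definition}
A local mild solution of \eqref{spde} is a continuous adapted
$\cH^\alpha$-valued process that satisfies, up to a positive stopping time,
\[
u(t)=e^{t\cA}u(0)+\int_0^te^{(t-\tau)\cA}[\eps^2\cL u+\cF(u)]\,d\tau
+\eps\int_0^te^{(t-\tau)\cA}G(u)\,dW(\tau).
\]
\end{definition}

As in \cite{FB}, we work with the maximal such solution, which is provided by
the usual cut-off and contraction argument \cite[Chapter~7]{DZ}. For
$\|u(0)\|_\alpha<r$, it exists at least up to and including the first time at
which $\|u\|_\alpha=r$.

\begin{remark}[Comparison of hypotheses]\label{rem:hyp}
In \cite{FB} it is also assumed that $\cL$ commutes with $P_c$, and that $\cF$
satisfies two sign conditions besides \eqref{sign}. We do not need these.

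In place of \eqref{order}, that paper takes $\lambda_k\ge Ck^m$ and $\beta<m$,
and relies on the smoothing estimate \eqref{smooth} with $\theta=\beta/m$
\cite[Lemma~2.1]{FB}. Testing that estimate on $e_k$ at $t=1/\lambda_k$ gives
\eqref{order}. So we cover every setting in which it is valid. This includes
$w_k=k$ for all $m$, and $w_k=(1+\lambda_k)^{1/2}$ for $m\le2$.

For the latter weights, which are the ones printed in \cite{FB}, the true
exponent is $\beta/2$. When $m>2$ they therefore require $\beta<2$, and then
\eqref{order} again holds. If $\beta=2$, the singularity in \eqref{smooth} is
not integrable and neither proof applies. If $\beta>2$, the approximation fails.
Indeed, for $\cL=(1-\cA)^{\beta/2}$, $G=0$ and
$\cF(u)=-\langle u,e_1\rangle^3e_1$, a solution starting at a multiple of $e_k$,
$k>1$, grows at the rate $\eps^2(1+\lambda_k)^{\beta/2}-\lambda_k$, which is
unbounded in $k$.
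\end{remark}

\section{Formal derivation and main result}\label{sec:main}

Pass to the slow time $T=\eps^2t$ by setting
\[
v(T)=\eps^{-1}u(\eps^{-2}T),\qquad\tilde W(T)=\eps W(\eps^{-2}T),
\qquad a=P_cv,\qquad\psi=P_sv .
\]
Then $\tilde W$ is a cylindrical Wiener process for the rescaled filtration.
Projecting the mild formulation gives
\begin{equation}\label{slow}
da=P_c\Phi(v)\,dT+P_cG_\eps(v)\,d\tilde W
\end{equation}
and $\psi=Q+D+K$, where
\begin{align*}
Q(T)&=e^{\eps^{-2}T\cA}\psi(0),\\
D(T)&=\int_0^Te^{\eps^{-2}(T-\tau)\cA}P_s\Phi(v(\tau))\,d\tau,\\
K(T)&=\int_0^Te^{\eps^{-2}(T-\tau)\cA}P_sG_\eps(v(\tau))\,d\tilde W(\tau).
\end{align*}
The strong damping should make $\psi$ small after an initial layer. Replacing
$v$ by $a$ and $G_\eps$ by $B$ in \eqref{slow} leads to the \emph{amplitude
equation}
\begin{equation}\label{amp}
db=P_c\Phi(b)\,dT+P_cBb\,d\tilde W,\qquad b(0)=a(0).
\end{equation}
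This equation on $\cN$ has a linear diffusion coefficient and a polynomial drift
satisfying \eqref{mono}. It therefore has a unique global solution, by the
standard non-explosion test \cite[Chapter~3]{Kh}.

\begin{theorem}\label{thm}
Let Assumptions \ref{A1}--\ref{A5} hold, and let $p>1$, $T_0>0$ and
$\kappa\in(0,\frac14]$. There is a constant $C$ such that, for all
$\eps\in(0,1)$ and all $\mathscr F_0$-measurable initial data with
$\|u(0)\|_\alpha\le\eps^{1-\kappa/3}$,
\[
\mathbb P\Big(\sup_{t\in[0,\eps^{-2}T_0]}
\big\|u(t)-\eps b(\eps^2t)-\eps Q(\eps^2t)\big\|_\alpha>\eps^{2-5\kappa}\Big)
\le C\eps^p .
\]
The supremum is read as $+\infty$ if $u$ does not exist on the whole interval.
\end{theorem}

Since $\eps^{2-5\kappa}\le\eps^{2-19\kappa}$, this contains
\cite[Theorem~3.1]{FB}, which has the threshold $\eps^{2-19\kappa}$ and the
range $\kappa<\frac1{19}$.

\begin{remark}[The initial condition]\label{rem:initial}
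In \cite[Theorem~3.1]{FB} the bound on $\|u(0)\|_\alpha$ is misprinted as
$\eps^{\kappa/3}$. The comment after that theorem and the hypotheses of
Lemmas~4.7 and~4.9 there show that the rescaled datum is meant to be at most
$\eps^{-\kappa/3}$, as above.

The printed version cannot hold. Take $n=1$, $w_1=1$, $\cL=0$, $G=0$,
$\cF(u)=\langle u,e_1\rangle^3(e_2-e_1)$ and $u(0)=\delta e_1$ with
$\delta=\eps^{\kappa/3}$. Then
$\langle u(t),e_1\rangle=\delta(1+2\delta^2t)^{-1/2}\ge\delta/2$ for $t\le1$, so
$\langle u(1),e_2\rangle\ge e^{-\lambda_2}\eps^\kappa/8$. As $Q=0$ and
$b\in\cN$, the error is at least of order $\eps^\kappa$.
\end{remark}

\section{Estimates and proof}\label{sec:proof}

Set $R=\eps^{-\kappa}$ and fix an integer $q\ge2$ with $\kappa q\ge p+2$.
Constants may depend on $p$, $T_0$, $\kappa$ and the operators, but not on
$\eps$ or $u(0)$. We say that a statement holds \emph{with high probability} if
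it fails with probability at most $C\eps^p$.

By enlarging the constant in the theorem, we may assume that $\eps$ is small,
and in particular that $\eps R<r$. The hypotheses give
\begin{equation}\label{sizes}
\eps R^4\le1,\qquad\|v(0)\|_\alpha\le R^{1/3},\qquad
\|Q(T)\|_\alpha\le R^{1/3}e^{-\rho T/\eps^2}.
\end{equation}

\begin{definition}
Let $\tau^*=T_0\wedge\inf\{T\ge0:\|v(T)\|_\alpha\ge R\}$.
\end{definition}

On $[0,\tau^*]$ the solution exists, and $v$, $a$ and $\psi$ have
$\cH^\alpha$-norm at most $R$. The next lemma is the only probabilistic estimate
we need.

\begin{lemma}[Comparison with an ODE]\label{lem:comparison}
Let $dX=f\,dT+g\,d\tilde W$ be an It\^o process on $[0,\tau^*]$ with values in a
finite-dimensional Euclidean space. Write $|\cdot|$ for the Euclidean norm and
for the corresponding Hilbert--Schmidt norm. Suppose that
\begin{equation}\label{energy}
2\langle X,f\rangle+2q|g|^2\le\mu|X|^2+h\qquad\text{on }[0,\tau^*]
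\end{equation}
for a constant $\mu\in\mathbb R$ and a continuous adapted process $h\ge0$. Let
$y>0$ be an adapted solution of
\[
y'=\mu y+h,\qquad y(0)\ge|X(0)|^2,
\]
and assume that $h\le\nu y$ for a constant $\nu\geq0$. Then
\begin{equation}\label{tail}
\mathbb P\Big(\sup_{[0,\tau^*]}|X|^2/y>R\Big)\le(1+\nu T_0)R^{-q}.
\end{equation}
In particular, if $\nu\le C\eps^{-2}$, then $|X|^2\le Ry$ on $[0,\tau^*]$ with
high probability.
\end{lemma}

\begin{proof}
The ratio $Z=|X|^2/y$ satisfies $Z(0)\le1$ and
\[
dZ=y^{-1}\big(2\langle X,f\rangle+|g|^2-y'Z\big)\,dT
+2y^{-1}\langle X,g\,d\tilde W\rangle .
\]
Its quadratic variation grows at rate at most $4Z|g|^2/y$. By It\^o's formula
and \eqref{energy}, the drift of $Z^q$ is at most
\[
\frac{qZ^{q-1}}{y}\big(2\langle X,f\rangle+(2q-1)|g|^2-y'Z\big)
\le qZ^{q-1}(1-Z)\,\frac hy\le\nu .
\]
In the first inequality the terms containing $\mu$ cancel. The second uses
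$qz^{q-1}(1-z)\le1$ for $z\ge0$. This is clear for $z\ge1$, and for $z<1$ it
follows from $qz^{q-1}\le1+z+\dots+z^{q-1}$. Hence
\[
0\le Z(T\wedge\tau^*)^q\le1+\nu T_0+M(T)
\]
for a continuous local martingale $M$ with $M(0)=0$. The right-hand side is a
non-negative local martingale, and thus a supermartingale. By the maximal
inequality, it exceeds $R^q$ at some time with probability at most
$(1+\nu T_0)R^{-q}$. This is \eqref{tail}. The last claim follows from
$\eps^{-2}R^{-q}=\eps^{\kappa q-2}\le\eps^p$.
\end{proof}

We apply the lemma first to the fast modes, where $\mu$ is large and negative.

\begin{lemma}\label{lem:fast}
With high probability, $\|\psi-Q\|_\alpha\le C\eps R^{3/2}$ on $[0,\tau^*]$.
\end{lemma}

\begin{proof}
Recall that $\psi-Q=D+K$. By \eqref{smooth} and \eqref{lip} with $z=0$,
\[
\|D\|_\alpha\le C\eps^2R^3\int_0^\infty t^{-\theta}e^{-\rho t/2}\,dt\le C\eps
\qquad\text{on }[0,\tau^*].
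\]
Let $\Pi_j$ be the projection onto $\operatorname{span}\{e_{n+1},\dots,e_j\}$,
and equip this space with the scalar product of $\cH^\alpha$. The process
$X=\Pi_jK$ solves
\[
dX=\eps^{-2}\cA X\,dT+\Pi_jG_\eps(v)\,d\tilde W,\qquad X(0)=0 .
\]
By the spectral gap and \eqref{taylor}, it satisfies \eqref{energy} with
$\mu=-2\rho\eps^{-2}$ and $h=2ql^2R^2$. We take the constant solution
$y=ql^2\eps^2R^2/\rho$ and $\nu=2\rho\eps^{-2}$. The bound \eqref{tail} does not
depend on $j$, and $\|\Pi_jK\|_\alpha$ increases to $\|K\|_\alpha$. So with high
probability $\|K\|_\alpha^2\le Ry=C\eps^2R^3$ on $[0,\tau^*]$.
\end{proof}

The other two applications take place in $\cN$, with the scalar product of
$\cH$.

\begin{lemma}\label{lem:amp}
With high probability, $\|b\|_\alpha\le CR^{5/6}$ on $[0,\tau^*]$.
\end{lemma}

\begin{proof}
By \eqref{mono} with $z=0$ and the boundedness of $B$, the process $X=b$
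satisfies \eqref{energy} with $\mu=C$ and $h=0$. In view of \eqref{sizes}, we
may take $y=CR^{2/3}e^{\mu T}$ and $\nu=0$.
\end{proof}

\begin{lemma}\label{lem:slow}
With high probability, $\|a-b\|_\alpha\le C\eps R^4$ on $[0,\tau^*]$.
\end{lemma}

\begin{proof}
By \eqref{slow} and \eqref{amp}, the process $X=a-b$ starts at $0$ and has the
coefficients
\[
f=P_c[\Phi(a)-\Phi(b)]+P_c[\Phi(v)-\Phi(a)],\qquad
g=P_cB(X+\psi)+P_c[G_\eps(v)-Bv].
\]
On $[0,\tau^*]$, the bounds \eqref{lip}--\eqref{taylor} give
\[
\langle X,f\rangle\le C|X|^2+CR^2|X|\,\|\psi\|_\alpha,\qquad
|g|\le C\big(|X|+\|\psi\|_\alpha+\eps R^2\big).
\]
Thus \eqref{energy} holds with $\mu=C>0$ and
$h=CR^4(\|\psi\|_\alpha^2+\eps^2)$. Choose $y(0)=\eps^2R^6$. Since $y$ is
increasing and $h\le CR^6$, we may take $\nu=C\eps^{-2}$.

On the event of Lemma~\ref{lem:fast}, the decay of $Q$ in \eqref{sizes} yields
$\int_0^{\tau^*}\|\psi\|_\alpha^2\,dT\le C\eps^2R^3$. There we have
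\[
y\le e^{\mu T_0}\Big(\eps^2R^6+\int_0^{\tau^*}h\,dT\Big)\le C\eps^2R^7
\qquad\text{on }[0,\tau^*].
\]
So with high probability $|X|^2\le Ry\le C\eps^2R^8$ on $[0,\tau^*]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\Omega^*$ be the event on which the bounds of
Lemmas~\ref{lem:fast}--\ref{lem:slow} all hold, so that
$\mathbb P(\Omega^*)\ge1-C\eps^p$. On $\Omega^*$ and for $T\le\tau^*$,
\begin{equation}\label{final}
\|v-b-Q\|_\alpha\le\|a-b\|_\alpha+\|\psi-Q\|_\alpha\le C\eps R^4 .
\end{equation}
Together with Lemma~\ref{lem:amp} and \eqref{sizes}, this gives
$\|v(\tau^*)\|_\alpha\le CR^{5/6}<R$ for small $\eps$. By continuity of $v$, we
conclude that $\tau^*=T_0$ on $\Omega^*$. Hence \eqref{final} holds there on all
of $[0,T_0]$. It remains to multiply by $\eps$ and to note that
$C\eps^2R^4\le\eps^2R^5=\eps^{2-5\kappa}$ for small $\eps$.
\end{proof}

\section{Example: an Allen--Cahn equation with variable coefficients}
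\label{sec:example}

We close with a variant of the example in \cite{FB}. On $(0,\pi)$ with Dirichlet
boundary conditions, consider
\[
du=[(\partial_x^2+1)u+\eps^2cu-u^3]\,dt+\eps u\sum_kg_k\,dW_k .
\]
Here $c,g_k\in H^1(0,\pi)$ with $\sum_k\|g_k\|_{H^1}^2<\infty$, and the $W_k$
are independent Brownian motions. Unless $c$ is constant, $\cL u=cu$ does not
commute with $P_c$.

With $\cH=L^2(0,\pi)$ we have $\lambda_k=k^2-1$ and
$\cN=\operatorname{span}\{\sin\}$. Take $w_k=k$, $\alpha=1$, $\beta=0$ and
$U=\ell^2$, so that $\cH^\alpha=H_0^1(0,\pi)$. Multiplication by an $H^1$
function is bounded on this space. Hence $\cL$, $\cF$ and the linear map $G$ are
bounded as required. The left-hand side of \eqref{sign} is minus the integral of
a square, so Theorem~\ref{thm} applies.

Write $b=\gamma\sin$ and $\bar f=\frac2\pi\int_0^\pi f(x)\sin^2x\,dx$. The
amplitude equation becomes
\[
d\gamma=\big(\bar c\,\gamma-\tfrac34\gamma^3\big)\,dT
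+\gamma\sum_k\bar g_k\,d\tilde W_k .
\]

\end{document}
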